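\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cf}{cf}

\title{The distinguishing number of permutation groups satisfying a law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coloring of the domain of a permutation group $G$ is distinguishing if no element of $G$ other than the identity preserves it, and $D(G)$ is the smallest number of colors in such a coloring. We prove that $D(G)\le\max\{5,\ell+1\}$ whenever $G$ satisfies a group law of length $\ell$, with no restriction on the cardinality of $G$ or of its domain. We also prove that $D(G)\le 5$ if $G$ is solvable and that $D(G)\le 2$ if $G$ has odd exponent, which extends theorems of Seress and Gluck to infinite groups. For nilpotent and supersolvable groups we obtain $D(G)\le 3$, answering a question of Chan.
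\end{abstract}

The groups and sets in this note may have any cardinality. Let $G\le\Sym(X)$ be a permutation group. A \emph{$k$-coloring} is a function $c\colon X\to\{1,\dots,k\}$, not necessarily surjective. An element $g\in G$ \emph{preserves} $c$ if $c\circ g=c$, and $c$ is \emph{distinguishing} if only the identity preserves it. The \emph{distinguishing number} $D(G)$ is the least $k$ for which there is a distinguishing $k$-coloring, and is infinite if there is no such $k$. Two colorings $c,c'$ are \emph{equivalent} if $c=c'\circ g$ for some $g\in G$.

For automorphism groups of graphs these notions go back to Babai \cite{babai77} and to Albertson and Collins \cite{ac}. For finite permutation groups there are strong bounds in terms of the structure of the group. Gluck \cite[Corollary 1]{gluck} proved that $D(G)\le 2$ if $G$ has odd order, and Seress \cite[Theorem 1.2]{seress96} proved that $D(G)\le 5$ if $G$ is finite and solvable. Cameron, Neumann, and Saxl \cite{cns} showed that two colors suffice for all but finitely many finite primitive groups not containing the alternating group. Seress \cite{seress97} listed the exceptions, and Dolfi \cite{dolfi} showed that four colors suffice for them.

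Chan \cite{chan} asked for the best bound on $D(G)$ that can be read off from the abstract group $G$, finite or infinite, and in particular for conditions under which an infinite group has finite distinguishing number. She proved that $D(G)\le m+1$ if $G$ is nilpotent of class $m$ or supersolvable of length $m$, and asked for which $m>2$ this is attained \cite[Question 3]{chan}. For solvable groups, repeatedly marking one point in each orbit of an abelian normal subgroup gives a bound that grows with the derived length (compare \cite{babai22}). Most other work on infinite groups assumes \emph{infinite motion}, meaning that every nonidentity element moves infinitely many points. On a countable domain, two colors then suffice if the group is countable \cite[Lemma 3.3]{istw} or if it is closed and locally compact \cite{babai22,lehner}; see \cite{lwz} for list versions.

We settle the finiteness problem for all varieties of groups: every nontrivial law bounds the distinguishing number (Corollary \ref{cor:law}). This covers, for example, groups of finite exponent and $n$-Engel groups, and it needs no assumption on motion, topology, or cardinality. The bound comes from Theorem \ref{thm:main}, which implies that a group satisfying a law needs at most one color more than its finite primitive sections do. The same theorem extends the results of Gluck and Seress to infinite groups with the same constants (Corollary \ref{cor:sharp}). Together with the elementary Proposition \ref{prop:super}, it also shows that Chan's bound is attained for no $m>2$.

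The finite proofs use induction along a chain of blocks, together with detailed information about primitive groups. In the infinite case there need not be a minimal block, and a group of degree $\kappa$ may have $2^\kappa$ elements, which are too many to treat one at a time. Our main task is to use the law to collect these elements into at most $\kappa$ sets, each of which can be dealt with by coloring fewer than $\kappa$ points.

We use the following conventions. We work in ZFC, regular cardinals are infinite, and groups act on the left. For $H\le\Sym(X)$ and $A\subseteq X$, the pointwise and setwise stabilizers of $A$ are $H_{(A)}$ and $H_{\{A\}}$, and $H^A$ is the permutation group induced on $A$ by $H_{\{A\}}$. A \emph{block} of a transitive group is a nonempty set $B$ such that each translate $gB$ is equal to or disjoint from $B$. A \emph{section} of a group is a quotient of one of its subgroups. A \emph{law} of length $\ell\ge 1$ for a group is a reduced word of length $\ell$ in a free group that takes the value $1$ under every homomorphism into that group. Laws are inherited by sections.

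Until the end of Lemma \ref{lem:core}, we fix a group $G\le\Sym(X)$ satisfying a law of length $\ell$. Let $H\le G$, let $Y\subseteq X$ be $H$-invariant, and let $y\in Y$. We say that the pair $(H,y)$ is
\begin{itemize}
\item \emph{$0$-deep in $Y$} if some element of $H$ moves $y$, and
\item \emph{$(n+1)$-deep in $Y$} if for every $F\subseteq Y$ with $|F|\le\ell$ there is $z\in Hy$ such that $(H_{(F)},z)$ is $n$-deep in $Y$.
\end{itemize}
This is a variant of a rank of Deissler \cite{deissler}. If $(H,y)$ is $n$-deep in $Y$, then three facts follow by induction on $n$. First, $H$ moves $y$. Second, $(H',y)$ is $n$-deep in $Y$ whenever $H\le H'\le G_{\{Y\}}$. Third, $(tHt^{-1},ty)$ is $n$-deep in $Y$ for every $t\in G_{\{Y\}}$.

Ab\'ert \cite{abert} proved that a permutation group satisfies no law if the pointwise stabilizer of each finite set fixes no further point. The next lemma refines his argument.

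\begin{lem}\label{lem:deep}
If $H\le G$ and $Y$ is $H$-invariant, then no pair $(H,y)$ with $y\in Y$ is $\ell$-deep in $Y$.
\end{lem}
\begin{proof}
Suppose that $(H,y_0)$ is $\ell$-deep in $Y$. Write the law as $s_\ell\cdots s_1$, where each $s_i$ is a free generator or the inverse of one. For $j=0,\dots,\ell$ we find points $y_0,\dots,y_j\in Y$ and a homomorphism $\varphi$ from the free group to $H$ such that, with $F_j=\{y_0,\dots,y_{j-1}\}$,
\begin{enumerate}
\item $\varphi(s_i)y_{i-1}=y_i$ for $1\le i\le j$, and
\item $(H_{(F_j)},y_j)$ is $(\ell-j)$-deep in $Y$.
\end{enumerate}
Any $\varphi$ works for $j=0$. Assume that (1) and (2) hold for some $j<\ell$, and put $s=s_{j+1}$ and $t=\varphi(s)$. The equations in (1) that involve $t$ prescribe its values on the set
\[
P=\{y_{i-1}: 1\le i\le j,\ s_i=s\}\cup\{y_i: 1\le i\le j,\ s_i=s^{-1}\}.
\]
The word is reduced, so $i=j$ does not occur in the second set, and hence $P\subseteq F_j$. By (1), $P$ is also contained in $F=t^{-1}F_{j+1}$, which has at most $\ell$ elements.

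By (2), the pair $(H_{(P)},y_j)$ is $(\ell-j)$-deep in $Y$. So there is $h\in H_{(P)}$ such that $(H_{(F)},hy_j)$ is $(\ell-j-1)$-deep in $Y$. Put $y_{j+1}=thy_j$, and change $\varphi(s)$ to $th$, leaving the values of the other generators unchanged. Then (1) holds for $j+1$ because $h$ fixes $P$ pointwise, and conjugation by $t$ gives (2).

For $j=\ell$, condition (2) implies that $y_\ell\notin F_\ell$. Thus $\varphi(s_\ell\cdots s_1)y_0=y_\ell\ne y_0$, contrary to the law.
\end{proof}

Let $O$ be an orbit of a subgroup $H\le G$ and let $\nu$ be a regular cardinal. For $x,z\in O$, write $x\sim_\nu z$ if there is a set $Z\subseteq O$ with $|Z|<\nu$ such that
\[
z\in H_{(E)}x\quad\text{for every finite }E\subseteq O\setminus Z.
\]
This is an $H$-invariant equivalence relation on $O$, and it can only become coarser as $\nu$ increases. Informally, it says that finite sets cannot rule out an element that sends $x$ to $z$ and moves fewer than $\nu$ points of $O$. The proof of the next lemma begins with a form of the separation lemma of Neumann \cite{neumann}.

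\begin{lem}\label{lem:classes}
Every class of $\sim_\nu$ has fewer than $\nu$ elements.
\end{lem}
\begin{proof}
Call a set \emph{small} if it has fewer than $\nu$ elements. Suppose that a class $B$ is not small, and let $L=H_{\{B\}}$, which is transitive on $B$.

We claim that for every integer $m\ge0$ and every small $Z\subseteq B$ there is a small $T\subseteq L$ such that each $F\subseteq B$ with $|F|\le m$ is disjoint from $tZ$ for some $t\in T$. For $m=0$ take $T=\{1\}$. For $m>0$, choose $b\in B\setminus Z$, choose $u_z\in L$ with $u_zb=z$ for each $z\in Z$, and put $U=\{1\}\cup\{u_z:z\in Z\}$. Let $T'$ satisfy the claim for $m-1$ and the small set $UZ$, and put $T=T'U$. Given $F$ with $1\le|F|\le m$, pick $a\in F$ and then $t\in T'$ with $(F\setminus\{a\})\cap tUZ=\emptyset$. If $a\notin tZ$, then $F$ is disjoint from $tZ$. Otherwise $a=tu_zb$ for some $z\in Z$, and $F$ is disjoint from $tu_zZ$. This proves the claim.

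Fix $x\in B$. For each $z\in B$ there is a small set $Z(z)\subseteq B$ such that $z\in L_{(E)}x$ for all finite $E\subseteq B\setminus Z(z)$. We construct small sets $Z_n\subseteq B$ such that $(L_{(E)},x)$ is $n$-deep in $B$ for all finite $E\subseteq B\setminus Z_n$. Take $Z_0=Z(z)$ for any $z\in B\setminus\{x\}$. Given $Z_n$, let $T$ satisfy the claim for $\ell$ and $Z_n$, and put
\[
Z_{n+1}=\bigcup_{t\in T}\bigl(tZ_n\cup Z(tx)\bigr).
\]
This set is small because $\nu$ is regular. Let $E\subseteq B\setminus Z_{n+1}$ be finite and let $F\subseteq B$ have at most $\ell$ elements. Choose $t\in T$ with $F\cap tZ_n=\emptyset$. Then $t^{-1}(E\cup F)$ avoids $Z_n$, so conjugation by $t$ shows that $(L_{(E\cup F)},tx)$ is $n$-deep in $B$. Moreover $tx\in L_{(E)}x$, because $E$ avoids $Z(tx)$. Hence $(L_{(E)},x)$ is $(n+1)$-deep in $B$.

Taking $n=\ell$ and $E=\emptyset$ contradicts Lemma \ref{lem:deep}.
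\end{proof}

We now describe the subsets of $G$ that will be handled in one step of the coloring process. A \emph{witness} for $S\subseteq G$ is a finite set $E\subseteq X$ such that every element of $S$ moves some point of $E$. Witnesses for a nonempty set are nonempty. For a regular cardinal $\nu$, a nonempty set $S\subseteq G$ is \emph{$\nu$-tame} if there is a subgroup $K\le G$ such that $S$ lies in a single left coset of $K$ and has $\nu$ pairwise disjoint witnesses $E$ with $|KE|<\nu$.

When $|X|$ is singular we will need many values of $\nu$ at once. For a regular cardinal $\lambda$, we call $S\subseteq G$ \emph{$\lambda$-negligible} if
\[
S\subseteq\bigcup_{i\in I}\bigl(S_i\cup S_i^{-1}\bigr),
\]
where each $S_i$ is $\nu_i$-tame for a regular cardinal $\nu_i\ge\lambda$, and where
\begin{equation}\label{eq:count}
|\{i\in I:\nu_i<\nu\}|<\nu\quad\text{and}\quad|\{i\in I:\nu_i=\nu\}|\le\nu\qquad\text{for every regular }\nu.\tag{$*$}
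\end{equation}
For singular $\lambda$, we call $S$ \emph{$\lambda$-negligible} if it is $\nu$-negligible for all regular $\nu<\lambda$. In both cases, subsets and inverses of $\lambda$-negligible sets are $\lambda$-negligible, and a $\lambda$-negligible set is $\lambda'$-negligible for every infinite $\lambda'\le\lambda$.

\begin{lem}\label{lem:union}
For every infinite cardinal $\lambda$, a union of at most $\lambda$ sets that are $\lambda$-negligible is $\lambda$-negligible.
\end{lem}
\begin{proof}
If $\lambda$ is regular, combine the covering families into one. For $\nu\le\lambda$ no index has $\nu_i<\nu$, and an index can have $\nu_i=\nu$ only if $\nu=\lambda$, in which case at most $\lambda$ do. For $\nu>\lambda$, condition \eqref{eq:count} follows from the regularity of $\nu$.

If $\lambda$ is singular, let $\theta$ be any regular cardinal with $\cf\lambda\le\theta<\lambda$. Divide the given sets into $\cf\lambda$ subfamilies, each of size less than $\lambda$. By the regular case, the union of each subfamily is $\rho$-negligible for all sufficiently large regular $\rho<\lambda$, so it is $\theta$-negligible. By the regular case again, the whole union is $\theta$-negligible.
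\end{proof}

The following lemma is the main step. Its hypothesis concerns only the points moved by the elements of $S$, whereas tameness also requires small orbits.

\begin{lem}\label{lem:negligible}
Let $\mu$ be an infinite cardinal. Every subset of $G$ with $\mu$ pairwise disjoint witnesses is $\mu$-negligible.
\end{lem}
\begin{proof}
For $H\le G$ and $y\in X$, call $(H,y)$ \emph{controlled} if, for every left coset $C$ of $H$ in $G$ and every regular $\lambda$, there are a subgroup $K\le H$ with $|Ky|<\lambda$ and a left coset $C'$ of $K$ such that $C\setminus C'$ is $\lambda$-negligible. We first observe the following, for every infinite $\mu$.
\begin{itemize}
\item[($\dagger$)] Suppose that $S$ lies in a left coset $C$ of $H$ and has $\mu$ pairwise disjoint witnesses, and that $(H,y)$ is controlled for each point $y$ of these witnesses. Then $S$ is $\mu$-negligible.
\end{itemize}
It is enough to check this for regular $\mu$. For each such $y$, choose $K_y\le H$ with $|K_yy|<\mu$ and a left coset $C_y$ of $K_y$ such that $C\setminus C_y$ is $\mu$-negligible. The set $S\cap\bigcap_yC_y$ is either empty or $\mu$-tame, with subgroup $\bigcap_yK_y$. The rest of $S$ is covered by the sets $C\setminus C_y$, so ($\dagger$) follows from Lemma \ref{lem:union}.

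By ($\dagger$) with $H=G$, it now suffices to prove that every pair is controlled. Suppose otherwise. By Lemma \ref{lem:deep} there are $H\le G$, an $H$-invariant set $Y$, a point $y\in Y$, and an integer $n\ge0$ such that $(H,y)$ is neither controlled nor $n$-deep in $Y$. Choose these with $(|Y|,n)$ lexicographically least. For the rest of the proof put $\mu=|Y|$ and $O=Hy$. By minimality, a pair $(K,x)$ is controlled whenever $|Kx|<\mu$. In particular $|O|=\mu$.

Fix a coset $C$ and a regular cardinal $\lambda$ for which the definition of a controlled pair fails for $(H,y)$. We have $\lambda\le\mu$, since otherwise $K=H$ and $C'=C$ would do. Thus $\mu$ is infinite, $H$ moves $y$, and $n\ge1$. We will find
\begin{itemize}
\item[($\ddagger$)] a subgroup $K\le H$ with $|Ky|<\mu$ and a left coset $C'$ of $K$ such that $C\setminus C'$ is $\lambda$-negligible.
\end{itemize}
This will be a contradiction. Indeed, $(K,y)$ is then controlled, so there is a left coset $C''$ of some $K'\le K$ with $|K'y|<\lambda$ such that $C'\setminus C''$, and hence $C\setminus C''$, is $\lambda$-negligible.

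Since $(H,y)$ is not $n$-deep in $Y$, there is a finite $F\subseteq Y$ such that no pair $(H_{(F)},z)$ with $z\in O$ is $(n-1)$-deep in $Y$. By minimality all these pairs are controlled. Because $F\subseteq Y$, the coset $C$ is a union of at most $\mu$ left cosets of $H_{(F)}$. By ($\dagger$) and Lemma \ref{lem:union}, every subset of $C$ that has $\mu$ pairwise disjoint witnesses inside $O$ is therefore $\mu$-negligible.

For $z\in O$ and $w\in X$ put $C(z,w)=\{g\in C:gz=w\}$. At most $\mu$ of these sets are nonempty. Let $S$ be the union of those that have $\mu$ pairwise disjoint witnesses inside $O$. Then $S$ is $\mu$-negligible. If $S=C$, then ($\ddagger$) holds with $K=1$. Otherwise fix $f\in C\setminus S$, so that $C=fH$, and put
\[
H_0=\{h\in H:fh\notin S\}.
\]

We claim that for all $h\in H_0$ and $z\in O$ there is a regular $\nu\le\mu$ with $z\sim_\nu hz$, where the relations $\sim_\nu$ are those of $H$ on $O$. Put $w=fhz$. Then $fh\in C(z,w)$ and $f\in C(hz,w)$, so neither of these two sets has $\mu$ pairwise disjoint witnesses inside $O$. For each of them take a maximal family of pairwise disjoint witnesses inside $O$, and let $Z$ be the union of all members of both families. Then $|Z|<\mu$, and a finite set $E\subseteq O\setminus Z$ is a witness for neither set. So some $a\in C(z,w)$ and some $b\in C(hz,w)$ fix $E$ pointwise, and $b^{-1}a\in H_{(E)}$ sends $z$ to $hz$. The claim follows, with $\nu$ the least regular cardinal greater than $|Z|$.

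If $\mu$ is regular, let $K$ be the setwise stabilizer in $H$ of the $\sim_\mu$-class of $y$. Lemma \ref{lem:classes} gives $|Ky|<\mu$. The claim gives $H_0\subseteq K$, so $C\setminus fK\subseteq S$, and ($\ddagger$) holds.

If $\mu$ is singular, choose a regular $\theta$ with $\max\{\lambda,\cf\mu\}<\theta<\mu$, and a set $R$ of $\cf\mu$ regular cardinals that is cofinal in $\mu$. Fix $z\in O$. For $\nu\in R$, let $L_\nu$ be the setwise stabilizer in $H$ of the $\sim_\nu$-class of $z$. By Lemma \ref{lem:classes} we have $|L_\nu z|<\mu$, so both $(L_\nu,z)$ and $(fL_\nu f^{-1},fz)$ are controlled. Apply this, with the cardinal $\theta$, to the left cosets
\[
fL_\nu\qquad\text{and}\qquad (fL_\nu)^{-1}=f^{-1}\bigl(fL_\nu f^{-1}\bigr).
\]
We find that, as $g=fh$ ranges over $fL_\nu$ outside some $\theta$-negligible set, the points $gz=fhz$ and $g^{-1}fz=h^{-1}z$ take fewer than $\theta$ values. By the claim, $H_0\subseteq\bigcup_{\nu\in R}L_\nu$. Since $|R|<\theta$, there are a $\theta$-negligible set $S_z$ and a set $N_z\subseteq O$ with $|N_z|<\theta$ such that
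\[
hz,\ h^{-1}z\in N_z\qquad\text{whenever }h\in H_0\text{ and }fh\notin S_z.
\]
As $\theta$ is regular and uncountable, there is a set $A\subseteq O$ with $y\in A$ and $|A|<\theta$ such that $N_z\subseteq A$ for all $z\in A$. Put $K=H_{\{A\}}$. Then $|Ky|<\mu$, and $C\setminus fK$ is contained in the $\theta$-negligible set $S\cup\bigcup_{z\in A}S_z$. So ($\ddagger$) holds in this case too.
\end{proof}

We can now color the groups that take the place of primitive groups in our induction. The recursion below is modeled on the usual one for countable groups \cite[Lemma 3.3]{istw}. Lehner \cite{lehner} used the idea of excluding a whole coset by coloring an orbit and its image, for cosets of compact open subgroups.

\begin{lem}\label{lem:core}
Let $k\ge2$, and suppose that $G$ is transitive and $\kappa=|X|$ is infinite. Suppose also that every block with more than one point has cardinality $\kappa$, and that $D(G^A)\le k$ whenever $|A|<\kappa$. Then $G$ has infinitely many pairwise inequivalent distinguishing $k$-colorings.
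\end{lem}
\begin{proof}
For distinct $x,z\in X$, the set $\{g\in G:gx=z\}$ has $\kappa$ pairwise disjoint witnesses. Otherwise the union of a maximal disjoint family of witnesses would show that $x\sim_\nu z$ for some regular $\nu\le\kappa$, where $\sim_\nu$ is the relation of $G$ on $X$. By Lemma \ref{lem:classes}, $x$ and $z$ would then lie in a block of size less than $\kappa$.

By Lemmas \ref{lem:union} and \ref{lem:negligible}, the set $G\setminus\{1\}$ is therefore $\kappa$-negligible, and hence $\aleph_0$-negligible. Fix sets $S_i$ and cardinals $\nu_i$, for $i\in I$, as in the definition. Necessarily $\nu_i\le\kappa$. By \eqref{eq:count} we can well-order $I$ so that $\nu_i$ is nondecreasing and each $i$ has fewer than $\nu_i$ predecessors.

Given $k$-colorings $d_1,\dots,d_r$ with $r\ge0$, we construct a distinguishing $k$-coloring $c$ equivalent to none of them. Start by coloring $r$ points so that $c\ne d_j$ for each $j$. Then treat the indices in order, coloring fewer than $\nu_i$ points at stage $i$. By regularity, at each moment of stage $i$ the set $Z$ of points already colored has size less than $\nu_i$.

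Let $S_i\subseteq fK$, where $K$ is as in the definition of a $\nu_i$-tame set. The $K$-orbits of size less than $\nu_i$ that meet $Z\cup f^{-1}Z$ contain fewer than $\nu_i$ points in total. So some witness $E$ for $S_i$ with $|KE|<\nu_i$ avoids them all. Put $A=KE$. Then $A\cup fA$ is still uncolored, and every $g\in S_i$ maps $A$ onto $fA$ and moves some point of $A$. At stage $i$ we choose $2r+1$ such sets $A$ in succession, coloring $A\cup fA$ before choosing the next one.

The first set ensures that no element of $S_i$, and hence none of $S_i^{-1}$, preserves $c$. If $fA=A$, use a distinguishing $k$-coloring for $G^A$. If $fA\ne A$, then one of these two sets does not contain the other. Give that set color $1$ and the rest of $A\cup fA$ color $2$, so that different sets of colors appear on $A$ and on $fA$.

Two further sets are used for each $d_j$, and in both cases all of $A\cup fA$ receives a single color $a$. For one of them choose $a$ so that $d_j$ is not constantly $a$ on $fA$; then $c\ne d_j\circ g$ for all $g\in S_i$. For the other choose $a$ so that $d_j$ is not constantly $a$ on $A$; then $c\circ g\ne d_j$, that is, $c\ne d_j\circ g^{-1}$, for all $g\in S_i$.

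Finally, give color $1$ to any points left over. Every nonidentity element of $G$ lies in some $S_i\cup S_i^{-1}$, so $c$ is as required.
\end{proof}

It remains to pass from blocks to larger blocks. As in the finite case \cite{seress96,dolfi}, we use inequivalent colorings of a block as the colors for its translates. Limit steps are handled by applying Zorn's lemma to partial colorings, as was done for edge colorings of graphs by Stawiski and Wilson \cite{sw}.

We will need a simple observation on renaming colors. Suppose that a distinguishing coloring uses exactly $m$ colors, where $1\le m<k$. For $j=1,\dots,k$, rename these colors as $j,j+1,\dots,j+m-1$ modulo $k$. The resulting $k$ distinguishing colorings use different sets of colors, so they are pairwise inequivalent, and the $j$th one uses color $j$. In particular, the condition on finite primitive groups in the next theorem holds if they all have distinguishing number less than $k$.

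\begin{thm}\label{thm:main}
Let $G\le\Sym(X)$ satisfy a law, and let $k\ge2$ be an integer. Suppose that every nontrivial finite primitive permutation group isomorphic to a section of $G$ has at least $k$ pairwise inequivalent distinguishing $k$-colorings. Then $D(G)\le k$.
\end{thm}
\begin{proof}
The hypotheses are inherited by every permutation group isomorphic to a section of $G$. We use induction on $|X|$. Since the orbits can be colored separately, we may assume that $G$ is transitive. Fix $x\in X$.

A \emph{system} is a tuple $(B,c_1,\dots,c_k)$, where $B$ is a block containing $x$ and $c_1,\dots,c_k$ are pairwise inequivalent distinguishing $k$-colorings for $G^B$. One system is given by $B=\{x\}$ and $c_j(x)=j$. Order the systems by inclusion of the blocks and extension of each of the $k$ colorings.

The union $(B,c_1,\dots,c_k)$ of a nonempty chain of systems is a system. Indeed, if $gB$ meets $B$, then $g$ stabilizes all sufficiently large blocks in the chain, so $gB=B$. If in addition $c_j=c_{j'}\circ g$ on $B$, then restricting to those blocks shows that $j=j'$ and that $g$ fixes $B$ pointwise. By Zorn's lemma there is a maximal system $(B,c_1,\dots,c_k)$, and it suffices to show that $B=X$.

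Suppose not. Every block $B'\supsetneq B$ is partitioned by the set $\Omega$ of translates of $B$ that it contains. Choose $B'$ with $|\Omega|$ least, and let $P$ be the transitive group induced on $\Omega$ by $G_{\{B'\}}$. The union of a block of $P$ is a block of $G$, so every block of $P$ with more than one point has cardinality $|\Omega|$. If $\Omega$ is finite, then $P$ is primitive. If $\Omega$ is infinite, then Lemma \ref{lem:core} applies to $P$, because $D(P^A)\le k$ for $|A|<|\Omega|\le|X|$ by the induction hypothesis. In both cases $P$ has pairwise inequivalent distinguishing $k$-colorings $e_1,\dots,e_k$.

We may assume that $e_j$ uses color $j$ for every $j$: either they all use every color, or we can apply the observation on renaming colors. Replacing them by equivalent colorings, we may then assume that $e_j(B)=j$.

For each $\Delta\in\Omega$ choose $t_\Delta\in G$ with $t_\Delta B=\Delta$, taking $t_B=1$. Define colorings of $B'$ by
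\[
c'_j(t_\Delta b)=c_{e_j(\Delta)}(b)\qquad(\Delta\in\Omega,\ b\in B).
\]
Then $c'_j$ extends $c_j$. Suppose that $g\in G_{\{B'\}}$ and $c'_j=c'_{j'}\circ g$ on $B'$. For each $\Delta\in\Omega$, the element $u_\Delta=t_{g\Delta}^{-1}gt_\Delta$ stabilizes $B$ and satisfies
\[
c_{e_j(\Delta)}=c_{e_{j'}(g\Delta)}\circ u_\Delta\quad\text{on }B.
\]
Hence $e_j(\Delta)=e_{j'}(g\Delta)$, and $u_\Delta$ fixes $B$ pointwise. The first conclusion, for all $\Delta$, implies that $j=j'$ and that $g$ acts trivially on $\Omega$. The second then implies that $g$ fixes $B'$ pointwise. So $(B',c'_1,\dots,c'_k)$ is a larger system, contrary to maximality.
\end{proof}

Every finite group satisfies a law and $D(\Sym(n))=n$, so a general bound must depend on the law. To obtain one we use the result quoted earlier: a finite primitive group not containing the alternating group has distinguishing number at most $4$. This is \cite[Theorem 2]{seress97} combined with \cite[Lemma 1]{dolfi} (see also \cite[Section 1]{dhm}), and it depends on the classification of finite simple groups.

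\begin{cor}\label{cor:law}
If a permutation group $G$ satisfies a law of length $\ell$, then $D(G)\le\max\{5,\ell+1\}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and the result just quoted, it suffices to show that $D(P)\le\ell$ if $P$ is $\Sym(n)$ or $\Alt(n)$ and satisfies the law $s_\ell\cdots s_1$. Given distinct points $y_0,\dots,y_\ell$, the conditions $s_iy_{i-1}=y_i$ prescribe for each generator a partial injection on at most $\ell$ points, because the word is reduced. So the law fails in every $\ell$-transitive group of degree greater than $\ell$. It follows that $n\le\ell$ if $P=\Sym(n)$, and that $n\le\ell+1$ if $P=\Alt(n)$. Since $D(\Sym(n))=n$ and $D(\Alt(n))=n-1$ for $n\ge2$, we are done.
\end{proof}

A finite coloring of an infinite set is always preserved by a transposition. Hence the permutation groups in a variety all have finite distinguishing number if and only if it is not the variety of all groups, and in that case their distinguishing numbers are bounded.

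For several classes of groups the bound does not depend on the law. The constants below are best possible, as shown by $\Sym(4)\wr\Sym(2)$ on eight points, $\Sym(2)\wr\Sym(2)$ on four points, and $\Alt(3)$ on three points.

\begin{cor}\label{cor:sharp}
Let $G$ be a permutation group on a set of any cardinality.
\begin{enumerate}
\item If $G$ is solvable, or more generally is locally solvable and satisfies a law, then $D(G)\le5$.
\item If $G$ is nilpotent, or more generally is locally nilpotent and satisfies a law, then $D(G)\le3$. The same holds if the exponent of $G$ is a power of $2$.
\item If $G$ has odd exponent, or more generally satisfies a law and has only elements of finite odd order, then $D(G)\le2$.
\end{enumerate}
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{thm:main} for a nontrivial finite primitive group $P$ isomorphic to a section of $G$. In case (1), $P$ is solvable. Either it has degree at most $4$ or it does not contain the alternating group, so $D(P)\le4$. In case (2), $P$ is nilpotent and primitive, hence cyclic of prime order, so $D(P)=2$. In case (3), $P$ has odd order, so it has a distinguishing $2$-coloring by Gluck's theorem. Its degree is odd, so the two color classes have different sizes, and exchanging the colors gives a second, inequivalent one.
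\end{proof}

Part (2) answers Chan's Question 3 for nilpotent groups. The other half of that question concerns \emph{supersolvable} groups, which are the groups having a finite series of normal subgroups with cyclic factors; the \emph{length} is the least number of factors in such a series. Here $\Sym(3)$ prevents us from applying Theorem \ref{thm:main} with $k=3$, but a direct argument is available. With the center in place of $N$, it also gives a short proof for nilpotent groups.

\begin{prop}\label{prop:super}
If $G$ is a supersolvable permutation group, then $D(G)\le3$.
\end{prop}
\begin{proof}
We use induction on the length, and may assume that $G$ is nontrivial and transitive. Let $N=\langle a\rangle$ be the first nontrivial term of a shortest series. Every subgroup of $N$ is normal in $G$, so the point stabilizers in $N$ are trivial. The group induced on the set of $N$-orbits is a quotient of $G/N$, so it has a distinguishing $3$-coloring $e$. We may assume that $e$ uses color $1$.

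If $|N|=2$, give the two points of each $N$-orbit $\Delta$ the two colors other than $e(\Delta)$. A color-preserving element stabilizes every $N$-orbit and hence fixes every point.

If $|N|>2$, choose a point $p_\Delta$ in each $N$-orbit $\Delta$ and give it color $1$. If $e(\Delta)\ne1$, give the rest of $\Delta$ color $e(\Delta)$. If $e(\Delta)=1$, give $ap_\Delta$ color $2$ and the rest of $\Delta$ color $3$. The set of colors appearing on $\Delta$ determines $e(\Delta)$. So a color-preserving element $g$ stabilizes every $\Delta$ and fixes every $p_\Delta$. It also fixes $ap_\Delta$ for some $\Delta$, which forces $gag^{-1}=a$. Thus $g$ centralizes $N$ and fixes a point of every $N$-orbit, so $g=1$.
\end{proof}

Chan also asked whether a group whose faithful actions all have finite distinguishing number must admit a common finite bound for them \cite[Question 5]{chan}. Corollary \ref{cor:law} shows that a counterexample could satisfy no law, but we do not answer that question in general. Our proof also leaves open how many colors are needed in Lemma \ref{lem:core}. Colors other than $1$ and $2$ are required there only on the sets $A$ with $fA=A$, which suggests an infinite analogue of the theorem of Cameron, Neumann, and Saxl.

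\begin{question}
Does every infinite primitive permutation group that satisfies a law have distinguishing number $2$, whatever its degree?
\end{question}

\begin{thebibliography}{99}

\bibitem{abert} M. Ab\'ert. Group laws and free subgroups in topological groups. \emph{Bull. London Math. Soc.} 37 (2005), 525--534.

\bibitem{ac} M. O. Albertson and K. L. Collins. Symmetry breaking in graphs. \emph{Electron. J. Combin.} 3 (1996), R18.

\bibitem{babai77} L. Babai. Asymmetric trees with two prescribed degrees. \emph{Acta Math. Acad. Sci. Hungar.} 29 (1977), 193--200.

\bibitem{babai22} L. Babai. Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed. \emph{J. Algebra} 607 (2022), 64--106.

\bibitem{cns} P. J. Cameron, P. M. Neumann, and J. Saxl. On groups with no regular orbits on the set of subsets. \emph{Arch. Math. (Basel)} 43 (1984), 295--296.

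\bibitem{chan} M. Chan. The maximum distinguishing number of a group. \emph{Electron. J. Combin.} 13 (2006), R70. Questions are numbered as in arXiv:math/0601359.

\bibitem{deissler} R. Deissler. Minimal models. \emph{J. Symbolic Logic} 42 (1977), 254--260.

\bibitem{dhm} A. Devillers, S. Harper, and L. Morgan. The distinguishing number of quasiprimitive and semiprimitive groups. arXiv:1808.08705, 2018.

\bibitem{dolfi} S. Dolfi. Orbits of permutation groups on the power set. \emph{Arch. Math. (Basel)} 75 (2000), 321--327.

\bibitem{gluck} D. Gluck. Trivial set-stabilizers in finite permutation groups. \emph{Canad. J. Math.} 35 (1983), 59--67.

\bibitem{istw} W. Imrich, S. M. Smith, T. W. Tucker, and M. E. Watkins. Infinite motion and 2-distinguishability of graphs and groups. \emph{J. Algebraic Combin.} 41 (2015), 109--122.

\bibitem{lehner} F. Lehner. Asymmetric colouring of locally compact permutation groups. arXiv:2208.08844, 2022.

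\bibitem{lwz} H. Lei, Y. Wang, and Y. Zhao. Colorings breaking prescribed families of graph automorphisms. arXiv:2611.02762, 2026.

\bibitem{neumann} P. M. Neumann. The structure of finitary permutation groups. \emph{Arch. Math. (Basel)} 27 (1976), 3--17.

\bibitem{seress96} \'A. Seress. The minimal base size of primitive solvable permutation groups. \emph{J. London Math. Soc. (2)} 53 (1996), 243--255.

\bibitem{seress97} \'A. Seress. Primitive groups with no regular orbits on the set of subsets. \emph{Bull. London Math. Soc.} 29 (1997), 697--704.

\bibitem{sw} M. Stawiski and T. M. Wilson. The distinguishing index of graphs with infinite minimum degree. arXiv preprint, 2022.

\end{thebibliography}

\end{document}
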